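\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\title{Failure of the overrelaxed Sinkhorn algorithm\\
for every relaxation parameter above one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Overrelaxation is a simple way to accelerate the Sinkhorn algorithm: each
scaling factor is raised to a power $\omega\in(1,2)$. The resulting method
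always converges locally, but global convergence is known only for $\omega$
below a threshold that depends on the matrix and tends to $1$ with the entropic
regularization. We show that no range of parameters works for all matrices.
For every $\omega\in(1,2)$ and every large enough $n$, there is an open set of
positive $n\times n$ matrices on which the method, with uniform marginals and
the standard initialization, keeps a marginal error of at least $0.9$ forever.
The proof constructs an approximately periodic orbit of the piecewise-linear
dynamics that arises at zero temperature, and shows that it traps the iterates
at positive temperature. Conversely, we prove global convergence in a range of
$\omega$ that depends only on the smallest marginal weight. Together, the two
results place the limit of the safe range for $n\times n$ doubly stochastic
scaling at $1+(\log n)^{-\Theta(1)}$.
\end{abstract}

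\section{Introduction}

Let $A\in\RR^{m\times n}$ have positive entries, and let $\mu\in\RR^m$ and
$\nu\in\RR^n$ be positive probability vectors. The matrix scaling problem asks
for positive vectors $u,v$ such that
\begin{equation}\label{eq:scaling}
 \pi^*=\operatorname{diag}(u)\,A\,\operatorname{diag}(v)
 \quad\text{has row sums $\mu$ and column sums $\nu$.}
\end{equation}
The matrix $\pi^*$ exists and is unique \cite{Sin67}. When
$A_{ij}=e^{-C_{ij}/\tau}$, it is the entropic optimal transport plan for the
cost $C$ at temperature $\tau$ \cite{Cut13}.

The \emph{overrelaxed Sinkhorn algorithm} with parameter $\omega$ starts from
$\pi^0=A$ and sets
\begin{equation}\label{eq:alg}
 \pi^{k+1}_{ij}=\pi^k_{ij}\Big(\frac{\mu_i}{\sum_{j'}\pi^k_{ij'}}\Big)^{\omega}
 \quad(k\text{ even}),\qquad
 \pi^{k+1}_{ij}=\pi^k_{ij}\Big(\frac{\nu_j}{\sum_{i'}\pi^k_{i'j}}\Big)^{\omega}
 \quad(k\text{ odd}).
\end{equation}
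Starting from other scaling vectors amounts to changing $A$. The choice
$\omega=1$ is the Sinkhorn algorithm, which converges on every instance. Taking
$\omega>1$ costs almost nothing per iteration and can improve the local rate
considerably. Moreover, the iteration converges locally for all
$\omega\in(0,2)$ \cite{TCDP21,LRSU22}.

The global picture is less clear. The best guarantee we know for a fixed
$\omega>1$ is due to Lehmann, von Renesse, Sambale and Uschmajew \cite{LRSU22}.
It gives convergence when
\begin{equation}\label{eq:lrsu}
 \omega<\frac{2}{1+\kappa(A)}=1+\eta(A)^{-1/2},
 \qquad
 \eta(A)=\max_{i,i',j,j'}\frac{A_{ij}A_{i'j'}}{A_{ij'}A_{i'j}},
\end{equation}
where $\kappa(A)$ is the Birkhoff contraction ratio. For a fixed cost that is
not a sum of a row term and a column term, this allows only
$\omega-1\le e^{-\Theta(1/\tau)}$. The guarantee thus disappears at low
temperature, where acceleration is most needed. This raises the question
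studied here:
\begin{quote}
Does \eqref{eq:alg} converge on every instance for all $\omega\in(1,2)$?
If not, does it do so for at least one $\omega>1$?
\end{quote}

We approach it through an idea of Wang \cite{Wan26}, who showed that at low
temperature the Sinkhorn potentials follow a piecewise-linear curve. Its
velocity is set by the mass imbalances among the currently tight entries, and it
changes when a dormant entry becomes tight. We use this description as a design
tool: we prescribe a motion of the potentials, and then choose masses and
dormant entries that produce it. \textbf{We obtain the following results.}
\begin{itemize}
\item The answer to both questions is no. For every $\omega\in(1,2)$, the
algorithm fails on an open set of positive square matrices with uniform
marginals (Theorem~\ref{thm:main}). At every iteration, $99\%$ of the mass of
the iterate lies in $1\%$ of the columns.
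\item The algorithm converges for every positive matrix if $\omega-1$ is at most
of order $(\log\Lambda)/\Lambda$, where $e^{-\Lambda}$ is the smallest marginal
weight (Theorem~\ref{thm:positive}). Unlike \eqref{eq:lrsu}, this range depends
on neither $C$ nor $\tau$.
\item For $n\times n$ matrices and uniform marginals, the width of the safe range
above $1$ therefore lies between $(\log\log n)/(6\log n)$ and
$9(\log n)^{-1/6}$ for large $n$ (Corollary~\ref{cor:threshold}).
\end{itemize}
Our counterexamples are very large. They rule out a general convergence theorem,
but do not show that failure is common in practice.

\subsection{Related work}

\paragraph{Overrelaxation for matrix scaling.}
Thibault, Chizat, Dossal and Papadakis \cite{TCDP21} obtain a globally
convergent method by lowering $\omega$ whenever this is needed to decrease the
dual objective. Our proof of Theorem~\ref{thm:positive} uses their Lyapunov
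function. The new step is to show that, in the stated range, a fixed $\omega$
eventually decreases it without any intervention. The local analyses in
\cite{TCDP21,LRSU22} rest on the classical theory of successive overrelaxation
\cite{You71}. Overrelaxation has also been studied for operator scaling
\cite{SU24}, and a momentum method with restarts is analyzed in \cite{CX26}.
We are not aware of an earlier proof that \eqref{eq:alg} fails for some
$\omega\in(1,2)$.

\paragraph{Low-temperature dynamics.}
The limiting ``cold Sinkhorn'' dynamics of \cite{Wan26} builds on the analysis of
non-scalable problems by Baradat and Ventre \cite{BV24}. It cannot cycle,
because a divergence determined by its velocity decreases strictly from each
phase to the next. That work treats $\omega=1$ and fixed marginals. We let the
row masses be exponentially small in $1/\tau$, so that a phase can last a single
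iteration. We use the picture of \cite{Wan26}, but none of its theorems.
Lemma~\ref{lem:increments} is modeled on the cost-independent bound on
increments in \cite[Section~2.3]{Wan26}.

\paragraph{Cycles in extrapolated methods.}
The heavy-ball method can cycle on smooth strongly convex functions
\cite{LRP16}. Goujaud, Taylor and Dieuleveut \cite{GTD23} find such examples by
fixing a symmetric cycle first and fitting a function to it, and we follow the
same order of construction. Within matrix scaling, periodic counterexamples were
recently given for the Bregman Douglas--Rachford method of \cite{MXZ25}; see
\cite{BDRS26} and the references there. That method is a different iteration
from \eqref{eq:alg}. The main difficulty in our setting is that the
extrapolation $\omega-1$ may be arbitrarily weak.

\medskip
Section~\ref{sec:prelim} fixes notation and bounds the increments of the
algorithm. Section~\ref{sec:orbit} constructs the zero-temperature orbit.
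Section~\ref{sec:main} proves the two main theorems, and
Section~\ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\omega=1+\beta$ with $\beta\in(0,1)$. For a vector $\xi$, we write
$\osc(\xi)=\max\xi-\min\xi$. This is a seminorm that vanishes on constant
vectors.

\subsection{Background on the overrelaxed Sinkhorn algorithm}

\paragraph{Dual variables.}
Given a cost $C$ and a temperature $\tau>0$, let
$\pi[f,g]_{ij}=e^{(f_i+g_j-C_{ij})/\tau}\mu_i\nu_j$ and
\[
 f_\tau[g]_i=-\tau\log\sum_j e^{(g_j-C_{ij})/\tau}\nu_j,
 \qquad
 g_\tau[f]_j=-\tau\log\sum_i e^{(f_i-C_{ij})/\tau}\mu_i .
\]
If $A=\pi[f^0,g^0]$, then the iterates of \eqref{eq:alg} are
$\pi^{2t}=\pi[f^t,g^t]$ and $\pi^{2t+1}=\pi[f^{t+1},g^t]$, where
\begin{equation}\label{eq:dual}
 f^{t+1}=-\beta f^t+\omega f_\tau[g^t],
 \qquad
 g^{t+1}=-\beta g^t+\omega g_\tau[f^{t+1}].
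\end{equation}

\paragraph{Deficits.}
A \emph{line} is a row or a column. The lines \emph{active} at step $k$ are the
rows if $k$ is even and the columns if $k$ is odd. For an active line $a$ with
target mass $m_a$, define its deficit by
\[
 z^k_a=\log\frac{m_a}{\text{sum of line $a$ in $\pi^k$}} .
\]
Step $k$ multiplies this line by $e^{\omega z^k_a}$. Its sum therefore changes
from $m_ae^{-z^k_a}$ to $m_ae^{\beta z^k_a}$.

\subsection{A bound on the increments}

Let $\Lambda=\log\big(1/\min(\min_i\mu_i,\min_j\nu_j)\big)$. The following lemma
is used only for the convergence guarantee.

\begin{lemma}\label{lem:increments}
If $\beta<1/2$, then for every positive matrix $A$,
\[
 \limsup_{k\to\infty}\ \max_a z^k_a\le\frac{(1+2\beta)\Lambda}{1-\beta(1+2\beta)} .
\]
\end{lemma}

\begin{proof}
Let $W_k=\max(0,\max_a z^k_a)$ and $V_k=\max(0,-\min_a z^k_a)$. The total mass
of $\pi^{k+1}$ is $\sum_am_ae^{\beta z^k_a}\le e^{\beta W_k}$. No line sum
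exceeds the total mass, so
\[
 V_{k+1}\le\beta W_k+\Lambda .
\]
Now let $k\ge1$, and let $a$ be active at step $k+1$. Its sum in $\pi^k$ is
$m_ae^{\beta z_a^{k-1}}$, and step $k$ multiplies every entry by at least
$e^{-\omega V_k}$. Hence $W_{k+1}\le\beta V_{k-1}+\omega V_k$. Combining the two
bounds gives, for $k\ge2$,
\[
 W_{k+1}\le\beta^2W_{k-2}+\omega\beta W_{k-1}+(1+2\beta)\Lambda .
\]
Since $\beta^2+\omega\beta=\beta(1+2\beta)<1$, the sequence $(W_k)$ is bounded.
Taking the upper limit on both sides proves the claim.
\end{proof}

\section{A periodic motion at zero temperature}\label{sec:orbit}

\subsection{Informal derivation}

This subsection explains the construction. The proofs do not depend on it.

\paragraph{The cold update.}
Suppose that the columns have equal masses and that $\mu_i$ is proportional to
$e^{-G_i/\tau}$. We call $G_i$ the \emph{depth} of row $i$. Think of $x_i=-f_i$
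and $y_j=g_j$ as positions on a line. As $\tau\to0$, up to common shifts,
\eqref{eq:dual} becomes
\[
 x_i\leftarrow-\beta x_i+\omega\max_j\,(y_j-C_{ij}),
 \qquad
 y_j\leftarrow-\beta y_j+\omega\min_i\,(x_i+C_{ij}+G_i).
\]
Each row is pushed by its most advanced column, and each column is held back by
its most restrictive row. As in \cite{Wan26}, a tight block drifts at a speed
set by its logarithmic mass ratio.

\paragraph{Two effects of overrelaxation.}
A column that steadily pushes one row of depth $G$ moves at speed
$\omega G/(1-\beta)$. If it has only just reached a row at rest, it moves by
$\omega G$. So a column can be held back by a succession of resting rows and
then released at a speed larger by a factor $1/(1-\beta)$.

To accelerate further, the column needs the rows it has met to be moved out of
its way. Overshooting provides this. A fast column passes its target by a
fraction $\beta$ of its distance to that target, and so it can push even heavy
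rows forward. Both effects vanish when $\beta=0$.

\paragraph{Closing the loop.}
We use $N$ columns that perform the same motion with different delays. Each
accelerates slowly, reaches a peak, and falls back. At every time, the column at
its peak pushes all the rows, which clears the way for the others.

A column that is $r$ steps from its peak will have speed about $\log(N/r)-1$.
Its average speed over the remaining steps then exceeds its current speed by at
most $1$. The gains from overrelaxation, in contrast, are proportional to the top
speed $\log N$. For any fixed $\beta>0$, they dominate once $N$ is large.

\subsection{Formal definition}

Fix the parameters
\[
 N=\Big\lceil\exp\Big(\frac{140}{\beta^3(1-\beta)}\Big)\Big\rceil,
 \qquad L=\log N,\qquad K=\beta^2L,\qquad \Delta=\frac{\beta K}{5}.
\]
We will use that
\begin{equation}\label{eq:params}
 \frac{140}{\beta^3(1-\beta)}\le L\le\frac{141}{\beta^3(1-\beta)},
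 \qquad \Delta\ge\frac{28}{1-\beta},
 \qquad \frac{\beta K}{4}-3\ge\Delta .
\end{equation}
All congruences below are modulo $N$.

Let $h(r)=r\log(N/r)$ on $[0,N]$, with $h(0)=0$. This function is concave and
nonnegative, and $h(N)=0$. Its increments $s(r)=h(r)-h(r-1)$ are decreasing in
$r$. We have $s(1)=L$ and $s(r)=\log(N/r)-(r-1)\log\frac r{r-1}$ for $r\ge2$, so
\begin{equation}\label{eq:s}
 \log(N/r)-1\le s(r)\le\log(N/r)\qquad(1\le r\le N).
\end{equation}
In particular, $0\le h(N-1)\le1$.

\begin{definition}[Profiles]\label{def:profiles}
All the following functions are $N$-periodic on $\ZZ$. The \emph{column profile}
is given by $H(0)=0$ and $H(r)=h(r)+K$ for $1\le r\le N-1$.

For $1\le\rho\le N-1$, put $b_\rho=\log(N/\rho)$. Let $q_\rho$ be the
piecewise-linear interpolant of $h$ at $0,\rho,N$. Let $w_\rho$ equal $1$ on
$\{1,\dots,\rho\}$ and decrease linearly from $1$ at $\rho$ to $0$ at $N$. The
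\emph{row profiles} $x_\rho$ and the numbers $\gamma_\rho$ are
\begin{align*}
 x_1&=q_1, & \gamma_1&=(1-\beta)L-\beta K,\\
 x_\rho(t)&=q_\rho(t)+\frac{\beta b_\rho}{\omega}\,w_\rho(t)-K\ind_{t\equiv0},
 & \gamma_\rho&=s(\rho)\qquad(2\le\rho\le N-1),\\
 x_N&=0, & \gamma_N&=-H(N-1).
\end{align*}
Finally, let $p_\rho(t)=\big(x_\rho(t)+\beta x_\rho(t-1)\big)/\omega$.
\end{definition}

\begin{definition}[Cost and reference orbit]\label{def:orbit}
A \emph{column type} is an element $c\in\ZZ/N\ZZ$. A \emph{row type} is a pair
$a=(\rho,l)$ with $1\le\rho\le N$ and $l\in\ZZ/N\ZZ$. Set
\[
 \bar C_{ac}=-p_\rho(c-l),\qquad G_a=\frac{\gamma_\rho}{\omega},\qquad
 \bar f^{\,t}_a=-x_\rho(t-1-l),\qquad \bar g^{\,t}_c=-H(c-t).
\]
\end{definition}

The role of the rows with index $\rho$ is to hold back the column that is $\rho$
steps from its peak. Every $\gamma_\rho$ lies in $[-L-1,L]$, so
\begin{equation}\label{eq:depth}
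 \osc(G)\le3L .
\end{equation}

\subsection{Properties of the orbit}

We will repeatedly use the inequalities
\begin{equation}\label{eq:tent}
 q_\rho(t+r)-q_\rho(t)\le q_\rho(r)\le h(r)\qquad(t\in\ZZ,\ 0\le r\le N).
\end{equation}
The first holds because the increments of $q_\rho$ on $1,\dots,N$ are
non-increasing, so no $r$ of them sum to more than the first $r$. The second
follows from the concavity of $h$.

The first lemma will show that the column at its peak dominates every row.

\begin{lemma}\label{lem:rows}
For all $\rho$, all $t\in\ZZ$ and all $1\le r\le N-1$,
\[
 p_\rho(t+r)-p_\rho(t)\le H(r)-\Delta .
\]
\end{lemma}

\begin{proof}
For $\rho=N$ the left side is $0$. For $\rho=1$ it is at most $h(r)$, by
\eqref{eq:tent}. Both cases follow from $K\ge\Delta$.

Let $2\le\rho\le N-1$ and write $b=b_\rho$. We first treat
$\tilde x=q_\rho+(\beta b/\omega)w_\rho$. Its increments
$d_m=\tilde x(m)-\tilde x(m-1)$ are
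\begin{equation}\label{eq:incr}
 d_1=b+\frac{\beta b}{\omega},\qquad d_2=\dots=d_\rho=b,\qquad
 d_{\rho+1}=\dots=d_N=\alpha:=-\frac{(\rho+\beta/\omega)\,b}{N-\rho}.
\end{equation}
Since $b\le(N-\rho)/\rho$, we have $-2\le\alpha<0$. Consider the non-increasing
sequence
\[
 e_1=\dots=e_\rho=\omega b,\qquad e_{\rho+1}=\beta b+\alpha,\qquad
 e_{\rho+2}=\dots=e_N=\omega\alpha .
\]
Then $d_m+\beta d_{m-1}=e_m$ for $3\le m\le N$, while
\[
 d_1+\beta d_0=e_1-\frac{\beta^2b}{\omega}+\beta\alpha,\qquad
 d_2+\beta d_1=e_2+\frac{\beta^2b}{\omega}.
\]
A cyclic window $\{t+1,\dots,t+r\}$ can contain the index $2$ without the index
$1$ only if $t\equiv1$. Since $\beta^2b\le K$, it follows that
\begin{equation}\label{eq:window}
 \sum_{m=t+1}^{t+r}(d_m+\beta d_{m-1})\le E(r)+\frac K\omega\ind_{t\equiv1},
 \qquad E(r):=e_1+\dots+e_r .
\end{equation}

We claim that $E(r)\le\omega h(r)+3$. For $r\le\rho$, we have
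$E(r)=\omega q_\rho(r)\le\omega h(r)$. On $[\rho+1,N]$, $E$ is affine and $h$ is
concave, so it suffices to check the endpoints. By \eqref{eq:s},
$s(\rho+1)\ge b-3/2$, and therefore
\[
 E(\rho+1)-\omega h(\rho+1)=\beta b+\alpha-\omega s(\rho+1)\le3 .
\]
Also $E(N)=-\beta\alpha\le2$. This proves the claim.

The remaining term $-K\ind_{t\equiv0}$ of $x_\rho$ contributes at most
$K\ind_{t\equiv0}+\beta K\ind_{t\equiv1}$ to $\omega(p_\rho(t+r)-p_\rho(t))$.
Adding this to \eqref{eq:window} and using
$1\le\beta+1/\omega=\omega-\beta/\omega$, we get
\[
 \omega\big(p_\rho(t+r)-p_\rho(t)\big)
 \le\omega h(r)+3+K\Big(\omega-\frac\beta\omega\Big)
 =\omega H(r)+3-\frac{\beta K}{\omega}.
\]
After division by $\omega<2$, the lemma follows from \eqref{eq:params}.
\end{proof}

The second lemma will show that the rows hold each column to its prescribed
motion, up to a bounded error. Define
\[
 \Gamma_\rho(t,r)=x_\rho(t+r)+\beta x_\rho(t+r-1)-\omega x_\rho(t)
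 -H(r-1)-\beta H(r).
\]

\begin{lemma} \label{lem:columns}
For every $\rho$, we have $\Gamma_\rho(0,\rho)=\gamma_\rho$, and
$\Gamma_\rho(t,r)\le\gamma_\rho+1$ for all $t\in\ZZ$ and $1\le r\le N$.
\end{lemma}

\begin{proof}
\underline{For $\rho=N$:} here $\Gamma_N(t,r)=-H(r-1)-\beta H(r)$, which equals
$\gamma_N$ at $r=N$. It is at most $-\beta L\le-K$ for $r=1$, and at most $-K$
for $r\ge2$. Finally, $-K\le\gamma_N+1$ because $h(N-1)\le1$.

\medskip
\underline{For $\rho=1$:} we have $\Gamma_1(0,1)=L-\beta(L+K)=\gamma_1$.
By \eqref{eq:tent},
\begin{align*}
 \Gamma_1(t,r)&\le h(r)+\beta h(r-1)-H(r-1)-\beta H(r)\\
 &=(1-\beta)s(r)-K\big(\ind_{r\ne1}+\beta\ind_{r\ne N}\big)
 \le(1-\beta)L-\beta K=\gamma_1 .
\end{align*}

\underline{For $2\le\rho\le N-1$:} write $b=b_\rho$ and $q=q_\rho$. We have
\begin{align*}
 x_\rho(\rho)+\beta x_\rho(\rho-1)-\omega x_\rho(0)&=\omega\rho b+\omega K,\\
 H(\rho-1)+\beta H(\rho)&=\omega\rho b+\omega K-s(\rho).
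\end{align*}
Hence $\Gamma_\rho(0,\rho)=\gamma_\rho$. Since $\gamma_\rho\ge b-1$ by
\eqref{eq:s}, it remains to show that $\Gamma_\rho(t,r)\le b$.

Suppose first that $r=1$. Using \eqref{eq:incr}, $b\le L$ and
$1/\omega\ge1-\beta$, we obtain
\begin{align*}
 \Gamma_\rho(t,1)&=x_\rho(t+1)-x_\rho(t)-\beta(L+K)\\
 &\le b+\frac{\beta L}{\omega}+K-\beta(L+K)
 =b-\frac K\omega+(1-\beta)K\le b .
\end{align*}

For $2\le r\le N$, we split $\Gamma_\rho(t,r)$ into three parts.
\begin{itemize}
\item By \eqref{eq:tent}, the terms involving $q$ and $h$ contribute at most
\[
 \psi(r)=q(r)+\beta q(r-1)-h(r-1)-\beta h(r).
\]
We claim that $\psi(r)\le(1-\beta)b$. On $[1,\rho]$ the function $\psi$ is
convex, and its endpoint values $\psi(1)=b-\beta L$ and
$\psi(\rho)=s(\rho)-\beta b$ both satisfy this bound. For $r>\rho$, the
inequality $q\le h$ gives $\psi(r)\le(1-\beta)s(r)\le(1-\beta)b$.
\item Since $0\le w_\rho\le1$, the terms involving $w_\rho$ contribute at most
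$\beta b$.
\item The terms involving $K$ contribute
\[
 K\big(\omega\ind_{t\equiv0}-\ind_{t+r\equiv0}-\beta\ind_{t+r\equiv1}
 -1-\beta\ind_{r\ne N}\big).
\]
This is nonpositive if $r<N$ or $t\not\equiv0$. In the remaining case it equals
$(\beta-1)K<0$.
\end{itemize}
The three parts sum to at most $b$.
\end{proof}

We now restate these bounds in terms of the reference orbit. In view of
\eqref{eq:dual}, the transforms that would reproduce this orbit exactly are
\[
 \hat f^{\,t}=\frac{\bar f^{\,t+1}+\beta\bar f^{\,t}}{\omega},\qquad
 \hat g^{\,t}=\frac{\bar g^{\,t+1}+\beta\bar g^{\,t}}{\omega}.
\]

\begin{lemma}\label{lem:orbit}
For every $t\in\ZZ$, every row type $a$ and every column type $c$:
\begin{enumerate}
\item[(i)] $\bar g^{\,t}_c-\bar C_{ac}=-\hat f^{\,t}_a$ if $c\equiv t$, and
$\bar g^{\,t}_c-\bar C_{ac}\le-\hat f^{\,t}_a-\Delta$ otherwise.
\item[(ii)] The number
$M^t_c=\max_{a'}\big(\bar f^{\,t+1}_{a'}-\bar C_{a'c}-G_{a'}\big)$ satisfies
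$0\le M^t_c+\hat g^{\,t}_c\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=(\rho,l)$, and let $r\in\{1,\dots,N\}$ satisfy $r\equiv c-t$. Then
$\hat f^{\,t}_a=-p_\rho(t-l)$ and
$\bar g^{\,t}_c-\bar C_{ac}=p_\rho(t-l+r)-H(r)$. So (i) follows from
Lemma~\ref{lem:rows} when $r<N$, and from periodicity when $r=N$.

For (ii), note that $\omega\hat g^{\,t}_c=-H(r-1)-\beta H(r)$. Therefore
\[
 \bar f^{\,t+1}_a-\bar C_{ac}-G_a+\hat g^{\,t}_c
 =\frac{\Gamma_\rho(t-l,r)-\gamma_\rho}{\omega}.
\]
By Lemma~\ref{lem:columns}, this is at most $1$ for every $a$, and it equals $0$
for $a=(r,t)$.
\end{proof}

\section{Behavior of the algorithm at positive temperature}\label{sec:main}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\omega=1+\beta\in(1,2)$, and let
\[
 n\ge\exp\Big(\frac{10^5}{\beta^6(1-\beta)^2}\Big).
\]
There is a positive $n\times n$ matrix $A^\circ$ with the following property.
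Let $A$ be any matrix with $e^{-1}\le A_{ij}/A^\circ_{ij}\le e$ for all $i,j$,
and run \eqref{eq:alg} from $A$ with uniform marginals. Then every iterate
$\pi^k$ has at least $99\%$ of its total mass in a set of at most $n/100$
columns. In particular,
\[
 \sum_j\Big|\sum_i\pi^k_{ij}-\frac1n\Big|\ge0.9\qquad\text{for all }k\ge0 .
\]
\end{theorem}

The reason is a stability property that comes from Lemma~\ref{lem:orbit}(i).
At each time, the same column type dominates all the rows. A perturbation of the
column potentials therefore moves all the rows by nearly the same amount, and a
common shift does not affect the proportions of the iterate. The next lemma
makes this precise.

Set $\tau=1/L$ and
\[
 Z=\sum_ae^{-G_a/\tau},\qquad \bar\mu_a=\frac{e^{-G_a/\tau}}{Z},
\]
where the sum runs over the $N^2$ row types. Consider an instance $(C,\mu,\nu)$
in which each row $i$ has a type $a(i)$ and each column $j$ has a type $c(j)$.
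We call it a \emph{realization} if, for all $a,c,i,j$,
\begin{equation}\label{eq:real}
 \frac{\bar\mu_a}{2}\le\sum_{i:\,a(i)=a}\mu_i\le2\bar\mu_a,\qquad
 \frac1{2N}\le\sum_{j:\,c(j)=c}\nu_j\le\frac2N,\qquad
 |C_{ij}-\bar C_{a(i)c(j)}|\le\tau .
\end{equation}
We regard vectors indexed by types as vectors indexed by rows or columns, through
$a(\cdot)$ and $c(\cdot)$. Let $J_t=\{j:c(j)\equiv t\}$.

\begin{lemma}\label{lem:trap}
Run \eqref{eq:dual} on a realization, starting from
$(f^0,g^0)=(\bar f^{\,0},\bar g^{\,0})$. Then, for all $t\ge0$,
\begin{equation}\label{eq:trap}
 \osc(f^t-\bar f^{\,t})\le3,\qquad
 \osc(g^t-\bar g^{\,t})\le\frac{14}{1-\beta}.
\end{equation}
Moreover, each row of $\pi^{2t}$ and of $\pi^{2t+1}$ has at least $99\%$ of its
mass in $J_t$.
\end{lemma}

\begin{proof}
The bounds \eqref{eq:trap} hold at $t=0$. We assume them at time $t$, and prove
both the statement about $J_t$ and the bounds at time $t+1$.

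\medskip
\underline{Row update.} Let $\xi=g^t-\bar g^{\,t}$. By \eqref{eq:params}, we have
$\osc(\xi)\le\Delta/2$. Put
\[
 S=\sum_{j\in J_t}\nu_je^{\xi_j/\tau}\ge\frac{e^{\min\xi/\tau}}{2N}.
\]
This quantity does not depend on the row. For a row $i$, let $P_i$ and $Q_i$ be
the sums of $\nu_je^{(g^t_j-C_{ij})/\tau}$ over $j\in J_t$ and over
$j\notin J_t$, respectively. Lemma~\ref{lem:orbit}(i) and \eqref{eq:real} give
\[
 e^{-1}S\le P_i\,e^{\hat f^{\,t}_i/\tau}\le eS,\qquad
 Q_i\,e^{\hat f^{\,t}_i/\tau}\le e\cdot e^{(\max\xi-\Delta)/\tau}.
\]
Since $e^{1/\tau}=N$ and $\Delta\ge28$, it follows that
\[
 \frac{Q_i}{P_i}\le2e^2Ne^{-\Delta/(2\tau)}=2e^2N^{1-\Delta/2}\le\frac1{100}.
\]
Row $i$ of $\pi^{2t}$ and row $i$ of $\pi^{2t+1}$ are both proportional to
$(\nu_je^{(g^t_j-C_{ij})/\tau})_j$. This proves the statement about $J_t$.

Next, $f_\tau[g^t]_i=-\tau\log(P_i+Q_i)$, and
$(P_i+Q_i)e^{\hat f^{\,t}_i/\tau}$ lies in $[e^{-1}S,\,2eS]$. Hence
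\[
 \osc\big(f_\tau[g^t]-\hat f^{\,t}\big)\le\tau(2+\log2)\le3\tau .
\]
By \eqref{eq:dual},
\[
 f^{t+1}-\bar f^{\,t+1}
 =-\beta(f^t-\bar f^{\,t})+\omega\big(f_\tau[g^t]-\hat f^{\,t}\big).
\]
Thus $\osc(f^{t+1}-\bar f^{\,t+1})\le3\beta+6/L\le3$, because
$L\ge2/(1-\beta)$.

\medskip
\underline{Column update.} Let $\zeta=f^{t+1}-\bar f^{\,t+1}$, and let $j$ be a
column of type $c$. We group the rows by type. Keeping only a maximizing type
gives a lower bound, and bounding all $N^2$ types by the maximum gives an upper
bound:
\[
 \frac{1}{2eZ}\,e^{(M^t_c+\min\zeta)/\tau}
 \le\sum_i\mu_ie^{(f^{t+1}_i-C_{ij})/\tau}
 \le\frac{2eN^2}{Z}\,e^{(M^t_c+\max\zeta)/\tau}.
\]
Take logarithms and apply Lemma~\ref{lem:orbit}(ii). This yields
\[
 \osc\big(g_\tau[f^{t+1}]-\hat g^{\,t}\big)
 \le\osc(\zeta)+1+\tau(2+\log4+2L)\le3+1+3=7 .
\]
Using \eqref{eq:dual} as before, we conclude that
\[
 \osc(g^{t+1}-\bar g^{\,t+1})\le\frac{14\beta}{1-\beta}+7\omega
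 \le\frac{14}{1-\beta}. \qedhere
\]
\end{proof}

It remains to find a realization with uniform marginals.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:depth}, every row type satisfies
$\bar\mu_a\ge N^{-2}e^{-3L^2}\ge e^{-4L^2}$. By \eqref{eq:params} and
$4\cdot141^2<10^5$, we have $n\ge e^{4L^2}$. So $n\bar\mu_a\ge1$ for all $a$,
and $n\ge N$.

Assign type $a$ to either $\lfloor n\bar\mu_a\rfloor$ or
$\lceil n\bar\mu_a\rceil$ rows, with the roundings chosen so that the total is
$n$. Likewise, assign each column type to $\lfloor n/N\rfloor$ or
$\lceil n/N\rceil$ columns. The uniform marginals then satisfy the first two
conditions in \eqref{eq:real}. Define
\[
 A^\circ_{ij}=\frac1{n^2}\exp\Big(
 \big(\bar f^{\,0}_{a(i)}+\bar g^{\,0}_{c(j)}-\bar C_{a(i)c(j)}\big)/\tau\Big).
\]
Any $A$ as in the statement equals $\pi[\bar f^{\,0},\bar g^{\,0}]$ for a cost
$C$ that satisfies the third condition in \eqref{eq:real}.
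Lemma~\ref{lem:trap} therefore applies. The first claim follows, since
$|J_t|\le2n/N\le n/100$.

For the second claim, suppose first that the total mass of $\pi^k$ is at most
$2$. The columns outside $J_{\lfloor k/2\rfloor}$ then receive mass at most
$0.02$, while their targets sum to at least $0.99$. If the total mass exceeds
$2$, then the marginal error exceeds $1$.
\end{proof}

\begin{remark}
If non-uniform row marginals are allowed, one line of each type is enough. Taking
$\mu=\bar\mu$ and uniform $\nu$ in Lemma~\ref{lem:trap} gives a counterexample of
size $N^2\times N$.
\end{remark}

\subsection{A convergence guarantee independent of the cost}

The construction uses rows of very small mass, or equivalently a very large
uniform instance. The next theorem shows that this is unavoidable when $\omega$
is close to $1$.

\begin{theorem}\label{thm:positive}
Suppose that $0<\beta\le1/4$ and $3\beta\Lambda\le\log(1/\beta)$. Then, for every
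positive matrix $A$, the iterates of \eqref{eq:alg} with $\omega=1+\beta$
converge to $\pi^*$.
\end{theorem}

\begin{proof}
Write $\pi^k_{ij}=\pi^*_{ij}e^{U^k_{ij}}$. Each $U^k$ is the sum of a row term and
a column term. Let
\[
 \Psi_k=\sum_{ij}\pi^*_{ij}\big(e^{U^k_{ij}}-1-U^k_{ij}\big)\ge0 .
\]
This is the dual suboptimality divided by $\tau$, the Lyapunov function of
\cite{TCDP21}. Since $\pi^*$ has marginals $\mu$ and $\nu$,
\begin{equation}\label{eq:descent}
 \Psi_k-\Psi_{k+1}=\sum_am_aD(z^k_a),\qquad D(z)=e^{-z}-e^{\beta z}+\omega z .
\end{equation}

We have $D(0)=D'(0)=0$ and $D''(0)=1-\beta^2>0$, and $D'$ is strictly concave.
So $D$ decreases on $(-\infty,0]$, and on $[0,\infty)$ it first increases and
then decreases. At $\bar z=\beta^{-1}\log(1/\beta)$, we have
$D(\bar z)>\bar z-1/\beta>0$. Consequently $D>0$ on
$(-\infty,\bar z]\setminus\{0\}$. Also $D(z)\to\infty$ as $z\to-\infty$.

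Since $\beta\le1/4$, Lemma~\ref{lem:increments} gives
\[
 \limsup_k\max_az^k_a\le\tfrac{12}5\Lambda\le\tfrac45\bar z .
\]
All deficits are therefore eventually at most $\bar z$. From then on,
\eqref{eq:descent} shows that $\Psi_k$ is non-increasing and that
$\sum_am_aD(z^k_a)\to0$. Hence $z^k\to0$.

The line sums of $\pi^k$ are $m_ae^{-z_a^k}$ on the active side and
$m_ae^{\beta z_a^{k-1}}$ on the other side, so both marginals converge to their
targets. Since $\Psi_k$ is bounded, so is $U^k$. Any limit point of $U^k$ is
again the sum of a row term and a column term, and it defines a matrix of the
form \eqref{eq:scaling}. By uniqueness, that matrix is $\pi^*$.
\end{proof}

Let $\omega_n$ be the supremum of all $\bar\omega\ge1$ such that, for every
$\omega\in[1,\bar\omega]$, the iteration \eqref{eq:alg} with uniform marginals
converges to $\pi^*$ for every positive $n\times n$ matrix.

\begin{corollary}\label{cor:threshold}
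For all sufficiently large $n$,
\[
 1+\frac{\log\log n}{6\log n}\ \le\ \omega_n\ \le\ 1+\frac{9}{(\log n)^{1/6}} .
\]
\end{corollary}

\begin{proof}
Here $\Lambda=\log n$. If $0<\beta\le(\log\Lambda)/(6\Lambda)$, then
$\beta\le1/4$ and
\[
 3\beta\Lambda\le\tfrac12\log\Lambda
 \le\log\frac{6\Lambda}{\log\Lambda}\le\log\frac1\beta .
\]
Theorem~\ref{thm:positive} then gives the lower bound.

For the upper bound, take $\beta=9\Lambda^{-1/6}$, which is at most $1/2$ for
large $n$. Then
$10^5\beta^{-6}(1-\beta)^{-2}\le4\cdot10^5\cdot9^{-6}\Lambda\le\Lambda$, so
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The plain Sinkhorn algorithm converges on every positive matrix, and we have
shown that no fixed parameter $\omega\in(1,2)$ preserves this property. At low
temperature, even slight overrelaxation lets the potentials regain speed, and
this is enough to sustain a stable oscillation. On the other hand, a safe
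parameter can be chosen from the marginals alone, regardless of the cost and the
temperature.

\medskip
\textbf{On the quantitative side,} we have not determined the exact order of
$\omega_n-1$. The exponent of $\log n$ lies between $-1$ and $-1/6$, and we made
no attempt to optimize the construction. It would also be useful to know the
smallest dimension in which parameters such as $\omega=1.5$ or $\omega=1.9$ can
fail.

\medskip
\textbf{On the algorithmic side,} Theorem~\ref{thm:main} shows that a general
guarantee for overrelaxation requires a parameter that depends on the instance,
or a safeguard such as that of \cite{TCDP21}. Our cost matrices are designed for
failure and have no geometric structure. Whether a fixed $\omega>1$ is safe for
the squared Euclidean cost with regular marginals remains open.

\end{document}
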